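\documentclass[reqno]{amsart}

\usepackage{amssymb,mathrsfs}
\usepackage[cmtip,arrow,matrix]{xy}
\numberwithin{equation}{section}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\einfty}{E_{\infty}}
\newcommand{\sinf}{\Sigma^{\infty}}
\newcommand{\splus}{\Sigma^{\infty}_{+}}
\newcommand{\linf}{\Omega^{\infty}}
\newcommand{\spectra}{\mathscr{S}}
\newcommand{\spaces}{\mathscr{T}}
\newcommand{\Lin}{\mathscr{L}}
\newcommand{\cubes}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ho}{ho}

\begin{document}

\title[Units and orientations via suspension]{Units of ring spectra and
orientations via suspension of $\einfty$ spaces}
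\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ando, Blumberg, Gepner, Hopkins,
and Rezk that the classical spectrum of units $gl_1$ is right adjoint to
\[
\splus\linf\colon \ho(\text{connective spectra})\to
\ho(\text{$\einfty$ ring spectra}),
\]
at the level of derived mapping spaces. The obstruction theory for
$\einfty$ orientations of Thom spectra follows. We work directly with
operad actions, and suspend an $\einfty$ space, in the category of
$\einfty$ spaces, until the Freudenthal theorem applies. The proof needs
no approximation theorem, no group completion theorem, and no comparison
of infinite loop space machines.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The construction of the string orientation of $tmf$ depends on turning a
question about $\einfty$ maps out of a Thom spectrum into a question
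about null-homotopies of a map of spectra. Ando, Blumberg, Gepner,
Hopkins, and Rezk obtain this translation from the following property of
the spectrum of units of May, Quinn, Ray, and Tornehave \cite{MQRT}.

\begin{Theorem}[{\cite[Theorem 5.2]{ABGHR}}]\label{t-units}
There is an adjunction
\[
\splus\linf\colon \ho(\text{\rm connective spectra})\rightleftarrows
\ho(\text{\rm $\einfty$ ring spectra})\colon gl_1
\]
of categories enriched over the homotopy category of spaces. Moreover,
$\linf gl_1R\simeq GL_1R$ as $\einfty$ spaces.
\end{Theorem}

The purpose of this paper is to give a simpler proof of
Theorem~\ref{t-units}, for the same categories and the same functors. We
also recover the obstruction theory for $\einfty$ orientations
(Theorem~\ref{t-orient}). The $A_\infty$ theory of \cite[\S3]{ABGHR} is
independent of these results, and we do not revisit it.

\subsection{The discrete case}

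The group ring adjunction is the composite of two adjunctions,
\[
(\text{abelian groups})\rightleftarrows(\text{commutative monoids})
\rightleftarrows(\text{commutative rings}).
\]
Both have formal analogues for $\einfty$ spaces. The difficulty in
Theorem~\ref{t-units} is that it has connective spectra where these
analogues have group-like $\einfty$ spaces.

Algebra also suggests how to pass from one to the other. For an abelian
group $G$ and a pointed simplicial set $K$, take in each degree a sum of
copies of $G$, one for each simplex of $K$ other than the base point. The
result is a simplicial abelian group $K\otimes G$. Because finite sums
are products, $S^1\otimes G$ is the classifying space of $G$, and the
spaces $S^n\otimes G$ make up its Eilenberg--Mac\,Lane spectrum.

\subsection{Suspension and the spectrum of units}

Let $\Sigma^f$ be the left adjoint of the functor $\Omega^f$ which takes
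a spectrum to its underlying $\einfty$ space. We have to show that
$Y\to\Omega^f\Sigma^fY$ is a weak equivalence when $Y$ is group-like and
suitably resolved. Form $S^n\otimes Y$ as above, using coproducts of
$\einfty$ spaces, and consider the square
\begin{equation}\label{eq-square}
\vcenter{\xymatrix{
\pi_kY \ar[r]\ar[d] & \pi_k\Sigma^fY \ar[d]\\
\pi_{k+n}(S^n\otimes Y)\ar[r] & \pi_{k+n}\Sigma^f(S^n\otimes Y).
}}
\end{equation}
The right side is an isomorphism because $\Sigma^f$ commutes with
suspension. The left side is an isomorphism because finite coproducts of
$\einfty$ spaces are products up to homotopy, so that suspension deloops.
The bottom is an isomorphism for $n\geq k+2$: on $(n-1)$-connected
objects the operations of arity at least two contribute nothing below
degree $2n$, so $\Sigma^f$ agrees with $\sinf$ in the range of the
Freudenthal theorem. Hence the top is an isomorphism.
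Section~\ref{s-proof} supplies the details.

\subsection{Historical remarks and related work}

The equivalence between group-like $\einfty$ spaces and connective
spectra is due to Boardman and Vogt \cite{BV}, May \cite{May72,May74},
and Segal \cite{Segal}. The proof in \cite{ABGHR} follows May and has
four substantial steps:
\begin{enumerate}
\item the approximation theorem, that the free $\einfty$ space on $Z$ has
group completion $\linf\sinf Z$;
\item a homological argument carrying group completions through the bar
construction;
\item the commutation of infinite loop spaces with geometric realization;
\item a proof that the bar construction has the homotopy type of a
cofibrant $\einfty$ space.
\end{enumerate}
The square \eqref{eq-square} replaces the first three, and a retract
argument removes the fourth. In the recent axiomatic treatment of Kong,
May, and Zou \cite{KMZ}, the approximation theorem remains the main
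hypothesis.

The other standard approaches change the models. Sagave and Schlichtkrull
\cite{SS} construct the adjunction for $\Gamma$-spaces and symmetric ring
spectra, and Lind \cite{Lind} compares the units of diagram spectra with
the classical ones. For $\infty$-categories the adjunction follows
quickly from the recognition theorem \cite[5.2.6.26]{HA} (see also
\cite{GGN}), and \cite{AB} treats multiplicative Thom spectra in that
language. These approaches rest on a one-fold delooping lemma, as ours
does. To reach the classical $gl_1$, they also need rectification
theorems or a comparison of machines such as \cite{MT}. We need neither.

The ingredients of our argument are not new. Lemma~\ref{l-deloop} is
Segal's delooping lemma \cite[1.5]{Segal}, which we reprove in the form
we need. Delooping by suspension in a category of algebras goes back to
Beck \cite{Beck}. The closest precedent we know is the work of Basterra
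and Mandell \cite[\S6]{BM}, who use such suspensions to identify the
cotangent complex of $\splus X$ in terms of the spectrum that an infinite
loop space machine assigns to $X$. Stable range comparisons for free
algebras appear in Barratt and Eccles \cite{BE} and in Schwede
\cite{Schwede}. Our contribution is to combine these ideas into a direct
proof that the unit of $(\Sigma^f,\Omega^f)$ is an equivalence.

\section{The space and spectrum of units}\label{s-units}

This section fixes the definitions, which are those of
\cite[\S5]{ABGHR}. Let $\spaces$ be the category of compactly generated
weak Hausdorff spaces and $\spectra$ the category of spectra of
\cite{LMS}. Let $\cubes$ be the infinite little cubes operad and $\Lin$
the linear isometries operad, and put
\[
O=\Sing(\cubes\times\Lin),\qquad C=|O|.
\]
Then $O(0)$ is a point, and $O(j)$ is a contractible simplicial set on
which $\Sigma_j$ acts freely. We write $\spaces[C]$ and $\spectra[C]$ for
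the categories of $C$-spaces and $C$-spectra. The second is our model for
$\einfty$ ring spectra; other operads are treated in
Remark~\ref{r-operad}. A $C$-space $X$ is \emph{group-like} if the monoid
$\pi_0X$ is a group.

We use the standard topological model structures on $\spectra$,
$\spaces[C]$, and $\spectra[C]$ (see \cite[\S VII.4]{EKMM}). Fibrations
and weak equivalences of algebras are those of the underlying objects,
and every object is fibrant. The symbol $\Map$ with a category as
subscript denotes a derived mapping space.

There are two formal adjunctions, one multiplicative and one additive.
First, $\splus$ commutes with the free $C$-algebra functors, so there is
an adjunction \cite[p.~366]{LMS}
\begin{equation}\label{eq-mult}
\splus\colon\spaces[C]\rightleftarrows\spectra[C]\colon\linf.
\end{equation}
Second, little cubes act naturally on the zeroth space of every spectrum
\cite[\S5]{May72}. This gives a functor $\Omega^f$ from spectra to
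group-like $C$-spaces, and a map $f\colon C\to\linf\sinf$ of monads on
pointed spaces. Let $\Sigma^fX$ be the coequalizer of the two maps
$\sinf CX\to\sinf X$ given by the action on $X$ and by the adjoint of
$f$. By construction we have an adjunction
\begin{equation}\label{eq-add}
\Sigma^f\colon\spaces[C]\rightleftarrows\spectra\colon\Omega^f.
\end{equation}
Both adjunctions are continuous. Both right adjoints preserve fibrations
and all weak equivalences, so both are Quillen adjunctions.

\begin{Definition}
Let $X\mapsto X^c$ be a functorial cofibrant replacement in $\spaces[C]$.
For a $C$-spectrum $R$, let $GL_1R\subset\linf R$ be the group-like
$C$-space consisting of the path components which are invertible in
$\pi_0R$. For a connective spectrum $b$ and a $C$-spectrum $R$, the
functors of Theorem~\ref{t-units} are
\[
\splus\linf b=\splus\bigl((\Omega^fb)^c\bigr),\qquad
gl_1R=\Sigma^f\bigl((GL_1R)^c\bigr).
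\]
\end{Definition}

\section{$\einfty$ Thom spectra and orientations}

Before proving Theorem~\ref{t-units}, we recall how it yields the
obstruction theory. The deduction is that of \cite[\S4]{ABGHR}.

Let $R$ be an $\einfty$ ring spectrum, $b$ a connective spectrum, and
$\zeta\colon b\to bgl_1R=\Sigma gl_1R$ a map. Form the cofiber sequence
\begin{equation}\label{eq-cofiber}
\Sigma^{-1}b\xrightarrow{\Sigma^{-1}\zeta}gl_1R\to p\to b.
\end{equation}
Since $gl_1R$ and $b$ are connective, so is $p$.

\begin{Definition}
The \emph{Thom spectrum} $M\zeta$ is the homotopy pushout of $\einfty$
ring spectra
\[
\xymatrix{
\splus\linf gl_1R\ar[r]^-{\epsilon}\ar[d] & R\ar[d]\\
\splus\linf p\ar[r] & M\zeta,
}
\]
where $\epsilon$ is the counit. It is an $R$-algebra by the right-hand
map.
\end{Definition}

Extending scalars to $R$ in the left column does not change the pushout,
so this agrees with \cite[Definition 4.7]{ABGHR}.

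\begin{Theorem}\label{t-orient}
Let $\varphi\colon R\to A$ be a map of $\einfty$ ring spectra. The
derived space of $\einfty$ $R$-algebra maps $M\zeta\to A$ is weakly
equivalent to the homotopy fiber over $gl_1\varphi$ of
\begin{equation}\label{eq-fiber}
\Map_{\spectra}(p,gl_1A)\to\Map_{\spectra}(gl_1R,gl_1A),
\end{equation}
and so to the space of null-homotopies of $b\to bgl_1R\to bgl_1A$. In
particular it is non-empty exactly when this composite is null, and it is
then weakly equivalent to $\Map_{\spectra}(b,gl_1A)$.
\end{Theorem}

\begin{proof}
By the definition of $M\zeta$, the space in question is the homotopy
fiber over $\varphi\epsilon$ of
\[
\Map_{\spectra[C]}(\splus\linf p,A)\to
\Map_{\spectra[C]}(\splus\linf gl_1R,A).
\]
Theorem~\ref{t-units} identifies this map with \eqref{eq-fiber}, and
$\varphi\epsilon$ with $gl_1\varphi$. By \eqref{eq-cofiber}, extensions
of $gl_1\varphi$ over $p$ are null-homotopies of
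$gl_1\varphi\circ\Sigma^{-1}\zeta$. If there is one, the space of them is
equivalent to
$\Omega\Map_{\spectra}(\Sigma^{-1}b,gl_1A)\simeq\Map_{\spectra}(b,gl_1A)$.
\end{proof}

\section{Units via suspension}\label{s-proof}

In this section we prove the following result, from which
Theorem~\ref{t-units} follows formally.

\begin{Theorem}\label{t-recog}
If $X$ is a cofibrant group-like $C$-space, then $\Sigma^fX$ is
connective and the unit $X\to\Omega^f\Sigma^fX$ is a weak equivalence.
\end{Theorem}

Besides the Hurewicz and Freudenthal theorems, we use three general facts
about simplicial objects.
\begin{enumerate}
\item[(A)] A levelwise weak equivalence of bisimplicial sets induces a
weak equivalence of diagonals.
\item[(B)] Let $P_\bullet\to B_\bullet$ be a map of bisimplicial sets. If
the left square below is homotopy cartesian for every
$\theta\colon[r]\to[p]$, then so is the right square
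(\cite{Puppe}, \cite[1.6]{Segal}).
\[
\xymatrix{
P_p\ar[r]^{\theta^*}\ar[d] & P_r\ar[d] & & P_0\ar[r]\ar[d] &
\diag P_\bullet\ar[d]\\
B_p\ar[r]^{\theta^*} & B_r & & B_0\ar[r] & \diag B_\bullet
}
\]
\item[(C)] If a simplicial spectrum $V_\bullet$ is proper (its latching
maps are Hurewicz cofibrations), there is a natural, strongly convergent
spectral sequence $H_s(\pi_tV_\bullet)\Rightarrow\pi_{s+t}|V_\bullet|$
\cite[X.2.9]{EKMM}.
\end{enumerate}

\subsection{Simplicial $\einfty$ spaces}

By an \emph{algebra} we mean an $O$-algebra in simplicial sets. Algebras
are pointed by $O(0)$. We write $OZ$ for the free algebra on a pointed
simplicial set $Z$, and $\eta\colon Z\to OZ$ for the inclusion of the
generators. If $Z$ is a pointed set, then
\begin{equation}\label{eq-free}
OZ=\coprod_{j\geq0}O(j)\times_{\Sigma_j}(Z\smallsetminus *)^j,
\end{equation}
and in general $OZ$ is the diagonal of $[m]\mapsto O(Z_m)$. We omit
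geometric realization from the notation when we apply $\pi_*$ or $\sinf$
to a simplicial set, or smash one with a spectrum.

Let $W$ be an algebra and $K$ a pointed simplicial set. Define an algebra
$K\otimes W$ by taking, in degree $m$, the coproduct in $O_m$-algebras of
copies of $W_m$ indexed by $K_m\smallsetminus *$. The inclusions of the
summands give a map
\[
\sigma\colon K\wedge W\to K\otimes W.
\]
Restriction along $\sigma$ identifies algebra maps $K\otimes W\to W'$
with algebra maps from $W$ to the pointed function complex $F(K,W')$,
with its pointwise action. Directly from the definition,
\begin{align*}
K\otimes OZ&\cong O(K\wedge Z), &
K\otimes(K'\otimes W)&\cong(K\wedge K')\otimes W,\\
K\otimes\diag W_\bullet&\cong\diag(K\otimes W_\bullet), &
K\otimes W&\cong\diag([p]\mapsto K_p\otimes W).
\end{align*}

Realization preserves finite products, so it carries algebras to
$C$-spaces, with right adjoint $\Sing$. Thus
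\[
\E W=\Sigma^f|W|
\]
defines a left adjoint of $U=\Sing\Omega^f$. Let
$\rho\colon\sinf W\to\E W$ be adjoint to the unit $|W|\to\linf\E W$.

\begin{Lemma}\label{l-formal}
There are natural isomorphisms as follows.
\begin{enumerate}
\item $\E(OZ)\cong\sinf Z$, under which $\rho\circ\sinf\eta$ is the
identity.
\item $\E(K\otimes W)\cong K\wedge\E W$, under which
$\rho\circ\sinf\sigma=K\wedge\rho$.
\item $\E(\diag W_\bullet)\cong|\E W_\bullet|$, under which $\rho$ is the
realization of the maps $\rho\colon\sinf W_q\to\E W_q$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We compare maps into a spectrum $V$. Maps $\E W\to V$ correspond to
algebra maps $W\to UV$, and composing with $\rho$ corresponds to taking
the underlying pointed map. This gives (1). The action on zeroth spaces
is natural, so it commutes with evaluation at points of $|K|$. Hence
$UF(|K|,V)\cong F(K,UV)$ as algebras. Algebra maps $K\otimes W\to UV$
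therefore correspond to maps $\E W\to F(|K|,V)$, which gives (2).
Finally, an algebra map $\diag W_\bullet\to UV$ is a compatible family of
algebra maps $W_q\to F(\Delta^q_+,UV)$. This is a compatible family of
maps $\Delta^q_+\wedge\E W_q\to V$, which gives (3).
\end{proof}

\subsection{Free $\einfty$ spaces}

We need two elementary properties of free algebras.

\begin{Lemma}\label{l-free}
Let $Z$ and $Z'$ be pointed simplicial sets.
\begin{enumerate}
\item The map $O(Z\vee Z')\to OZ\times OZ'$ is a weak equivalence.
\item If $Z$ is $(n-1)$-connected, with $n\geq1$, then
$\rho\colon\sinf OZ\to\sinf Z$ is an isomorphism on $\pi_i$ for $i<2n$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (1), we may assume by (A) that $Z=S_+$ and $Z'=T_+$ for sets $S$ and
$T$. By \eqref{eq-free}, the map is the disjoint union over $i,j\geq0$ of
the maps
\[
O(i+j)\times_{\Sigma_i\times\Sigma_j}(S^i\times T^j)\to
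\bigl(O(i)\times O(j)\bigr)\times_{\Sigma_i\times\Sigma_j}(S^i\times T^j).
\]
These are weak equivalences, since $O(i+j)$ and $O(i)\times O(j)$ are
contractible and $\Sigma_i\times\Sigma_j$ acts freely on both.

For (2), filter $OZ$ by arity. The first stage is $O(1)_+\wedge Z$, into
which $Z$ maps by a weak equivalence. The remaining quotients are
$O(j)_+\wedge_{\Sigma_j}Z^{\wedge j}$ for $j\geq2$. Since $\Sigma_j$ acts
freely on $O(j)$, these have no reduced homology below degree $2n$. By
the Hurewicz theorem, $\pi_i\sinf(OZ/Z)=0$ for $i<2n$, and so $\sinf\eta$
is surjective on $\pi_i$ for $i<2n$. As $\rho$ is a left inverse of
$\sinf\eta$, both maps are isomorphisms in this range.
\end{proof}

\subsection{Suspension and delooping}

Call an algebra $W$ \emph{special} if, for every finite pointed set $P$,
the projections $P\to S^0$ induce a weak equivalence
$P\otimes W\to W^{P\smallsetminus *}$. Let $I=\Delta^1$, pointed at $0$,
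and let $S^1=I/\partial I$.

\begin{Lemma}\label{l-deloop}
If $W$ is special and group-like, then $S^1\otimes W$ is connected, and
$\sigma$ induces bijections $\pi_kW\to\pi_{k+1}(S^1\otimes W)$ for all
$k\geq0$.
\end{Lemma}

\begin{proof}
The algebra $S^1\otimes W$ has a single vertex, so it is connected. We
apply (B) to the maps $\pi_p\colon I_p\otimes W\to S^1_p\otimes W$.

The set $I_p\smallsetminus *$ consists of the constant simplex $e$ at $1$
and $p$ non-constant simplices, which we label $1,\dots,p$. The latter
make up $S^1_p\smallsetminus *$. Let $\delta\colon I_p\to S^0$ send
everything except $e$ to the base point. As $W$ is special,
$(\pi_r,\delta)\colon I_r\otimes W\to(S^1_r\otimes W)\times W$ is a weak
equivalence for every $r$. The square associated to
$\theta\colon[r]\to[p]$ is therefore homotopy cartesian if and only if
\begin{equation}\label{eq-shear}
(\pi_p,\delta\theta^*)\colon I_p\otimes W\to(S^1_p\otimes W)\times W
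\end{equation}
is a weak equivalence.

Choose a vertex $c$ of $O(p+1)$, and define $W^{p+1}\to I_p\otimes W$ by
applying $c$ to the inclusions of the $p+1$ summands. Its composite with
the weak equivalence $I_p\otimes W\to W^{p+1}$ is a product of unary
operations. These are homotopic to the identity, so our map is a weak
equivalence. Using it on the source of \eqref{eq-shear}, and the
projections on the target, we obtain a map homotopic to
\[
(w_e,w_1,\dots,w_p)\longmapsto
\Bigl(w_1,\dots,w_p,\ w_e\cdot\prod_{\theta^*i=e}w_i\Bigr),
\]
since any two operations of the same arity are homotopic. This map lies
over $W^p$, and on each fiber it is a translation in the $H$-space $|W|$.
It is a weak equivalence because $W$ is group-like.

Thus (B) shows that
\[
W\to I\otimes W\to S^1\otimes W
\]
is a homotopy fiber sequence. The middle term is contractible, since a
pointed contraction $I_+\wedge I\to I$ gives a contraction
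\[
I_+\wedge(I\otimes W)\xrightarrow{\sigma}(I_+\wedge I)\otimes W\to
I\otimes W.
\]
So the boundary map $\pi_{k+1}(S^1\otimes W)\to\pi_kW$ is a bijection.
Now $\sigma$ maps the cone sequence $W\to I\wedge W\to S^1\wedge W$ to
our fiber sequence, by the identity on $W$. The boundary map is therefore
a left inverse of the map in the statement, which proves the lemma.
\end{proof}

\subsection{Group-like $\einfty$ spaces and connective spectra}
\label{ss-recog}

Let $X$ be a group-like $C$-space. Put $Z_q=O^q\Sing X$, and let
$Y_\bullet$ be the bar resolution of the algebra $\Sing X$, so that
$Y_q=OZ_q$. Let $Y=\diag Y_\bullet$. The underlying augmented simplicial
object has an extra degeneracy, so
\[
|Y|\to|\Sing X|\to X
\]
is a weak equivalence of $C$-spaces. Write $S^n=(S^1)^{\wedge n}$, and
set
\[
W_n=S^n\otimes Y=\diag\bigl([q]\mapsto O(S^n\wedge Z_q)\bigr).
\]
Then $W_0=Y$ and $W_{n+1}\cong S^1\otimes W_n$.

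\begin{Lemma}\label{l-range}
The spectrum $\E Y$ is connective. For $n\geq1$, the map
$\rho\colon\sinf W_n\to\E W_n$ is an isomorphism on $\pi_i$ for
$i\leq2n-2$.
\end{Lemma}

\begin{proof}
Fix $n\geq0$, and put $Z'_q=S^n\wedge Z_q$. By Lemma~\ref{l-formal},
$\rho$ is the realization of a map of simplicial spectra given in degree
$q$ by
\begin{equation}\label{eq-level}
\sinf OZ'_q\to\E(OZ'_q)\cong\sinf Z'_q.
\end{equation}

We check that both sides are proper. The source is the suspension
spectrum of a bisimplicial set, so it is proper. Each degeneracy $s$ of
$OZ'_\bullet$ is obtained by applying $O$ to an injection
$Z'_q\to Z'_{q+1}$. By \eqref{eq-free}, a simplex $y$ of $OZ'_q$ lies in
$Z'_q$ if and only if $sy$ lies in $Z'_{q+1}$. The Eilenberg--Zilber
decomposition of $OZ'_\bullet$ therefore restricts to the subobjects
$Z'_q$. It follows that the $q$th latching map of the target is $\sinf$
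of the inclusion of a simplicial subset of $Z'_q$.

Now apply (C). For $n=0$, the target is levelwise connective, so $\E Y$
is connective. For $n\geq1$, each $Z'_q$ is $(n-1)$-connected, so
\eqref{eq-level} is an isomorphism on $\pi_t$ for $t<2n$ by
Lemma~\ref{l-free}(2). The map of first-quadrant spectral sequences is
then an isomorphism on $E^2$ in total degrees at most $2n-1$, and hence
on the abutments in degrees at most $2n-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-recog}]
We first treat the unit of $|Y|$. By Lemma~\ref{l-free}(1) and (A), every
$W_n$ is special. The algebra $W_0$ is group-like, and connected algebras
are group-like, so Lemma~\ref{l-deloop} applies to each $W_n$ in turn. It
shows that $W_n$ is $(n-1)$-connected and that
$\sigma\colon\pi_kY\to\pi_{k+n}W_n$ is a bijection for $k\geq0$.

By Lemma~\ref{l-formal}(2), the diagram
\[
\xymatrix{
\pi_kY\ar[r]\ar[d]_{\sigma}^{\cong} & \pi_k\sinf Y\ar[r]^{\rho}\ar[d] &
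\pi_k\E Y\ar[d]^{\cong}\\
\pi_{k+n}W_n\ar[r] & \pi_{k+n}\sinf W_n\ar[r]^{\rho} & \pi_{k+n}\E W_n
}
\]
commutes, where the right-hand map is the suspension isomorphism. Take
$n\geq k+2$, so that $k+n\leq2n-2$. The first map in the bottom row is
then an isomorphism by the Freudenthal theorem, and the second by
Lemma~\ref{l-range}. So the top composite is a bijection. It is the map
induced on $\pi_k$ by the unit $|Y|\to\Omega^f\Sigma^f|Y|$. This unit is
a map of group-like $C$-spaces, so the choice of base point is
immaterial, and it is a weak equivalence.

Now suppose that $X$ is cofibrant. Factor the weak equivalence $|Y|\to X$
as an acyclic cofibration $j\colon|Y|\to X'$ followed by an acyclic
fibration $X'\to X$. Since $\Sigma^f$ is a left Quillen functor,
$\Sigma^fj$ is a weak equivalence, and so is $\Omega^f\Sigma^fj$. Hence
$\Sigma^fX'$ is connective and the unit of $X'$ is a weak equivalence.
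Since $X$ is cofibrant, it is a retract of $X'$, and both conclusions
pass to retracts.
\end{proof}

\subsection{Proof of Theorem~\ref{t-units}}

Let $R$ be a $C$-spectrum and $b$ a connective spectrum. Put
$G=(GL_1R)^c$ and $X=(\Omega^fb)^c$. By Theorem~\ref{t-recog}, the
spectrum $gl_1R=\Sigma^fG$ is connective, and there are weak equivalences
of $C$-spaces
\[
GL_1R\xleftarrow{\ \simeq\ }G\xrightarrow{\ \simeq\ }\Omega^fgl_1R.
\]
The weak equivalence $X\to\Omega^fb$ factors as
$X\to\Omega^f\Sigma^fX\to\Omega^fb$, and the first map is a weak
equivalence by the same theorem. So $\Sigma^fX\to b$ is an isomorphism on
$\pi_k$ for $k\geq0$. Both spectra are connective, so it is a weak
equivalence.

Every map of $C$-spaces $X\to\linf R$ lands in $GL_1R$, because $X$ is
group-like. Using \eqref{eq-mult} and \eqref{eq-add}, we obtain
\begin{equation}\label{eq-chain}
\begin{split}
\Map_{\spectra[C]}(\splus X,R)
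&\simeq\Map_{\spaces[C]}(X,\linf R)\\
&\simeq\Map_{\spaces[C]}(X,GL_1R)\\
&\simeq\Map_{\spaces[C]}(X,\Omega^fgl_1R)\\
&\simeq\Map_{\spectra}(\Sigma^fX,gl_1R)
\simeq\Map_{\spectra}(b,gl_1R).
\end{split}
\end{equation}
Each step is a continuous adjunction or composition with a unit, a
counit, or a cofibrant replacement map. The equivalence is therefore
natural in $b$ and $R$ in the enriched sense. This proves
Theorem~\ref{t-units}.\qed

\begin{Remark}\label{r-operad}
The proof adapts to other operads. Let $D$ be an operad over $\Lin$ such
that $D(0)$ is a point and each $D(j)$ is $\Sigma_j$-homotopy equivalent
to a contractible free $\Sigma_j$-CW complex. Take
$O=\Sing(\cubes\times D)$, which has all the properties used above, and
let $\psi\colon C\to D$ be the projection. Restriction from $D$-spaces to
$C$-spaces is a right Quillen functor, with left adjoint $\psi_!$.
Inserting this adjunction into the first step of \eqref{eq-chain} gives
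the adjunction for $D$-spectra, with left adjoint
$b\mapsto\splus\psi_!X$.

The underlying spectrum is still $\splus\linf b$, because $X\to\psi_!X$
is a weak equivalence. Indeed, the retract argument of \S\ref{ss-recog}
lets us replace $X$ by $|Y|$, and the map is then the realization of the
maps $C|Z_q|\to D|Z_q|$. For a pointed set $Z$, the map $CZ\to DZ$ is a
homotopy equivalence, by the formula \eqref{eq-free} for $C$ and $D$,
since each $C(j)\to D(j)$ is a $\Sigma_j$-homotopy equivalence. Now pass
to geometric realizations twice. The simplicial spaces involved are good
in the sense of \cite[Appendix A]{Segal}, because $C$ and $D$ take
injections of pointed sets to inclusions of summands, and hence
injections of pointed simplicial sets to closed cofibrations.
\end{Remark}

\end{document}
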